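\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{KeyLemma}{Key Lemma}
\newtheorem*{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{ques}{Question}
\newenvironment{defin}{\medskip\noindent{\sc Definition}. }{\medskip}
\newenvironment{nota}{\medskip\noindent{\sc Notations}. }{\medskip}
\newenvironment{remk}{\medskip\noindent{\sc Remark}. }{\medskip}

\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Quasi-periodic tori of symplectic maps with only two zero Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
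\maketitle

\begin{abstract}
Consider an invariant $d$-torus of a smooth symplectic map of $\T^d\times\R^d$, on which the map is topologically conjugate to a minimal translation. We determine how many of its Lyapunov exponents have to vanish.

\smallskip\noindent
{\sc Main result:} {\em two exponents always vanish, and for every $d\ge2$ there is a $C^\infty$ example in which the other $2d-2$ do not.}

\smallskip\noindent
In this example the map satisfies the twist condition near the torus, and:
\begin{enumerate}
\item the torus is a uniform limit of Lagrangian tori;
\item periodic orbits with exponentially large residues converge to the torus, so that the half of Greene's criterion which holds for all irrational invariant curves fails in every higher dimension;
\item some orbits converge to the torus exponentially fast.
\end{enumerate}
The rotation vector of the example is Liouville and its torsion is indefinite.
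\end{abstract}

\tableofcontents

\section{Introduction}

Tori filled with quasi-periodic motions are the main source of stability in conservative dynamics. Those given by K.A.M.\ theory are smooth, Lagrangian, and smoothly conjugate to a translation.\footnote{Definitions are collected in subsection \ref{ssdef}.} The iterates of the differential are then bounded on the tangent bundle of the torus and, by symplectic duality, on its normal bundle. Hence all the Lyapunov exponents vanish.

Far from integrable systems, the existence of a torus is usually tested by the method of J.~M.~Greene \cite{Gre}. One computes periodic orbits whose rotation vectors approach that of the torus. If their residues grow exponentially with the period, one concludes that the torus does not exist. For smooth invariant curves of twist maps, this was justified by C.~Falcolini and R.~de~la~Llave \cite{FL} and by R.~S.~MacKay \cite{Mac}. But tori are expected to lose their smoothness when they break up, so a complete justification cannot assume it. In dimension two the assumption was removed by M.-C.~Arnaud and P.~Berger.

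\begin{theo}[\cite{AB}]
Let $f$ be a $C^{1+\beta}$ symplectic twist map of $\T\times\R$, where $\beta>0$. The invariant probability on an essential invariant curve with irrational rotation number has zero Lyapunov exponents.
\end{theo}

\noindent They deduced that the residues of the approximating minimizing orbits cannot grow exponentially, and that the convergence of an outside orbit to such a curve at the boundary of an instability zone is never exponential. L.~Wang \cite[Theorem 7]{Wan} recently showed that the theorem fails for maps that are only $C^1$.

In higher dimension, S.~Tompaidis \cite{Tom} proved that the residues are small near a sufficiently smooth torus with Diophantine rotation vector. The method has been applied to many four-dimensional maps; see \cite{CFL} and the account in \cite{FM}. These works leave open what happens when the torus is not smooth.

\begin{ques}\label{Qmain}
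Let $f$ be a smooth symplectic twist map with an invariant $d$-torus on which it is topologically conjugate to a minimal translation. Must the Lyapunov exponents of the torus vanish? If not, how many of them must?
\end{ques}

We answer this question in every dimension. The first part of the answer is an obstruction, which uses only the connectedness of the torus.

\begin{thm}\label{thzero}
Let $f$ be a $C^2$ diffeomorphism of a manifold. Let $K$ be a compact connected invariant set, not reduced to a point, on which the family $(f^n)_{n\in\Z}$ is equicontinuous. Then every ergodic probability on $K$ has a zero Lyapunov exponent.
\end{thm}

The exponents of a symplectic map come in opposite pairs, so a quasi-periodic torus has at least two zero exponents. When $d=1$ there are no others. Our main result says that nothing more is true when $d\ge2$.

\begin{thm}\label{thmain}
Let $d\ge2$ and $\delta>0$. There exist a $C^\infty$ exact symplectic diffeomorphism $f$ of $\A=\T^d\times\R^d$, a non-resonant vector $\alpha$ and a continuous injective map $\iota:\T^d\to\A$ such that:
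\begin{enumerate}
\item $f(\iota(\theta))=\iota(\theta+\alpha)$ for every $\theta$;
\item $\iota$ is a uniform limit of smooth Lagrangian embeddings, and it is $\delta$-close to $\theta\mapsto(\theta,0)$;
\item $f$ satisfies the twist condition on a band $\{\|r\|<b_0\}$ containing $\iota(\T^d)$;
\item the invariant probability on $\iota(\T^d)$ has $d-1$ positive exponents, $d-1$ negative exponents and two zero exponents.
\end{enumerate}
\end{thm}

\begin{remk}
Taking products of these examples with integrable twist maps, one sees that the number of zero exponents of a quasi-periodic $d$-torus in $\A$ can be any of $2,4,\dots,2d$.
\end{remk}

The same example shows that both consequences of the two-dimensional theorem are lost.

\begin{thm}\label{thgreene}
In Theorem \ref{thmain}, we can require that $f$ has periodic orbits $P_n$ which converge to $\iota(\T^d)$ for the Hausdorff distance, whose rotation vectors converge to $\alpha$, and which have $d-1$ partial residues equal to a number $R_n$ with
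$$\liminf_{n\to\infty}|R_n|^{1/\#P_n}>1 .$$
\end{thm}

\begin{cor}\label{corrate}
For the map of Theorem \ref{thmain}, there are points outside $\iota(\T^d)$ whose forward orbits converge to $\iota(\T^d)$ exponentially fast.
\end{cor}

Let us state the limits of the example. The vector $\alpha$ is Liouville. The torsion is non-degenerate but indefinite, a setting in which M.~Herman \cite{Her1,Her2} showed that the two-dimensional theory can fail. The torus is only a topological submanifold, and we do not claim that it is a graph. Our construction does not answer the following question.

\begin{ques}
Can the vector $\alpha$ of Theorem \ref{thmain} be Diophantine?
\end{ques}

The map $f$ is a limit of maps that are periodic near a Lagrangian torus, as in the method of Anosov and Katok \cite{AK}. Each of them has short arcs of periodic points attached to the torus, whose free ends have $d-1$ positive exponents. We call this figure a {\em comb}. The Key Lemma of section \ref{scomb} produces, after an arbitrarily small perturbation, a comb with much shorter teeth and almost the same exponents. The teeth vanish in the limit and the torus inherits their exponents. Periodic orbits are used in this last way in \cite{BCS}, to obtain hyperbolic adding machines for $C^1$ diffeomorphisms.

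\subsection{Plan of the paper}
Theorem \ref{thzero} is proved in section \ref{szero}. Section \ref{sslow} contains a normal form near an annulus of fixed points. In section \ref{scomb} we define combs and deduce the Key Lemma from this normal form. Theorem \ref{thmain} is proved in section \ref{slimit}, and Theorem \ref{thgreene} and Corollary \ref{corrate} in section \ref{sgreene}.

\subsection{Notations and definitions}\label{ssdef}

\begin{nota}
\begin{enumerate}
\item[$\bullet$] $\T=\R/\Z$. The annulus $\A=\T^d\times\R^d$ has coordinates $(\theta,r)$, the flat distance $\dist$, and the form $\sum d\theta_j\wedge dr_j$. Its zero section $O$ is identified with $\T^d$, and $(e_j)$ is the standard basis of $\R^d$.
\item[$\bullet$] $T_\alpha(\theta,r)=(\theta+\alpha,r)$, and $\varphi^t_H$ is the flow of $\dot\theta=\partial_rH$, $\dot r=-\partial_\theta H$.
\item[$\bullet$] The cotangent lift of a diffeomorphism $\kappa$ of $\T^d$ is the symplectic map $\hat\kappa(\theta,r)=(\kappa(\theta),{}^tD\kappa(\theta)^{-1}r)$.
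\item[$\bullet$] $m=d-1$. On $\R^{2m}$ we write $v=(u,s)$, $\omega_v=\sum du_j\wedge ds_j$ and $Q(v)=u\cdot s$. The flow of $Q$ is $\Delta_t(u,s)=(e^tu,e^{-t}s)$. We let ${\rm SL}_2(\R)$ act on $\R^{2m}$ by acting on each pair $(u_j,s_j)$.
\end{enumerate}
\end{nota}

\begin{defin}
A vector $\alpha\in\R^d$ is {\em non-resonant} if $k\cdot\alpha\notin\Z$ for every $k\in\Z^d\setminus\{0\}$. A diffeomorphism $(\theta,r)\mapsto(\theta^*,r^*)$ of $\A$ satisfies the {\em twist condition} at a point if its {\em torsion} $\partial\theta^*/\partial r$ is invertible there.
\end{defin}

\begin{defin}
Let a periodic orbit of a symplectic map have multipliers $\Lambda_j^{\pm1}$, $1\le j\le d$. Its {\em partial residues} are the numbers $\frac14(2-\Lambda_j-\Lambda_j^{-1})$.
\end{defin}

\section{On the exponents of an equicontinuous continuum}\label{szero}

Like the proof of the key lemma of \cite{AB}, the argument below looks at the side through which a connected invariant set leaves a Lyapunov chart. A uniform version of this idea goes back to R.~Ma\~n\'e \cite{Man}.

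\subsection{Lyapunov charts}
Let $\mu$ be a compactly supported ergodic probability with no zero exponent. We use the following result \cite[section 2.1]{LY}. There is $\chi>0$ such that, for every small $\eps>0$, one can find a constant $C$, an invariant set of full measure, a measurable function $l\ge1$ on this set with $l(f^{\pm1}x)\le e^\eps l(x)$, and charts $\Phi_x$ with $\Phi_x(0)=x$, as follows.

The charts are defined near the origin of a product $\R^{d_u}\times\R^{d_s}$, with the norm $|z|=\max(|z^u|,|z^s|)$. For every sufficiently small $c>0$, on the ball $B_x=\{|z|\le c/l(x)\}$:
\begin{enumerate}
\item[(i)] the maps $\Phi_{f^{\pm1}x}^{-1}\circ f^{\pm1}\circ\Phi_x$ are defined, and differ from their linear parts at $0$ by $\eps$-Lipschitz maps;
\item[(ii)] the linear part of $\Phi_{fx}^{-1}\circ f\circ\Phi_x$ preserves both factors, expands the first by at least $e^\chi$ and contracts the second by at least $e^{-\chi}$;
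\item[(iii)] $|z|/l(x)\le\dist(x,\Phi_x(z))\le C|z|$.
\end{enumerate}

\subsection{Proof of Theorem \ref{thzero}}
Suppose that an ergodic probability on $K$ has no zero exponent. Take $\eps$ so small that $e^{-\chi}+\eps<1$ and $\vartheta=e^{-\eps}(e^\chi-\eps)>1$. By recurrence, there are $L$ and $x\in K$ such that $l(x)\le L$ and $l(f^nx)\le L$ for infinitely many $n>0$. Take $c$ so small that $K\not\subset\Phi_x(B_x)$.

Fix such an $n$. Consider the points $y\in K$ such that $f^ky=\Phi_{f^kx}(z_k)$ with $z_k\in B_{f^kx}$, for $0\le k\le n$. They form a closed subset of $K$, neither empty nor equal to $K$. This subset is not open, because $K$ is connected. So it contains a point $y$ for which the numbers $t_k=|z_k|\,l(f^kx)/c$ have maximum $1$.

If $|z_k|=|z^u_k|$ and $k<n$, then (i) and (ii) give $|z_{k+1}|=|z_{k+1}^u|$ and $t_{k+1}\ge\vartheta t_k$. If $|z_k|=|z_k^s|$, the same holds backwards. Therefore
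$$t_k\le\vartheta^{-\min(k,\,n-k)}\qquad(0\le k\le n).$$
In particular $t_0=1$ or $t_n=1$. By (iii), the orbits of $x$ and $y$ are at distance at least $c/L^2$ at time $0$ or $n$, and at distance at most $Cc\,\vartheta^{-\lfloor n/2\rfloor}$ at time $\lfloor n/2\rfloor$. Since $n$ is arbitrarily large, this contradicts equicontinuity.\qed

\section{On slow motions along an annulus of fixed points}\label{sslow}

Fix $\tau>0$, $y_1>0$, and a compact interval $\Ic$ containing $[0,y_1]$ in its interior. We work in $\R\times\R\times\R^{2m}$, with coordinates $(x,y,v)$ and the form $dx\wedge dy+\omega_v$. In this section, functions and maps are smooth germs along
$$\Fc=\R\times\Ic\times\{0\}.$$
A function is {\em periodic} if it is invariant under the shift $S(x,y,v)=(x+\tau,y,v)$. A map is periodic if it commutes with $S$. The coordinate $y$ is called $E$ when it serves as a parameter.

Our objects will depend on a small number $\eps$, and so may the neighborhoods on which they are defined. We call a function (or a map) {\em trivial at the bottom} if it is zero (or the identity) when $y$ is less than some positive constant independent of $\eps$.

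\subsection{Period maps}
Let $K(x,E,v)=O(|v|^2)$ be periodic and trivial at the bottom. By the implicit function theorem, the equation
\begin{equation}\label{eqred}
\Ec=y+K(x,\Ec,v)
\end{equation}
defines a periodic germ $\Ec_K(x,y,v)$, equal to $y$ on $\Fc$. Differentiating \eqref{eqred}, we see that the orbits of $\Ec_K$ on the level $E$, parametrized by $x$, are the orbits of the time-dependent Hamiltonian $K(\cdot,E,\cdot)$ on $\R^{2m}$. The flow of the latter from $x=0$ to $x=\tau$ is a symplectic germ $M_E$ at $0$. We call it the {\em period map} of $K$.

\begin{lemma}\label{lemconj}
Let $K$ and $\tilde K$ be as above, with period maps $M_E$ and $\tilde M_E$. Suppose that $M_E\circ C_E=C_E\circ\tilde M_E$, where $(C_E)$ is a smooth family of linear symplectic maps, trivial at the bottom. Then there is a periodic symplectic germ $\Psi$, trivial at the bottom and equal to the identity on $\Fc$, such that $\Ec_K\circ\Psi=\Ec_{\tilde K}$.
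\end{lemma}

\begin{proof}
Let $(N_E)$ be a family of symplectic germs fixing $0$. There is at most one symplectic germ of the form
$$N^\sharp(t,E,v)=(t+\vartheta(E,v),\,E,\,N_E(v)),\qquad\vartheta(E,0)=0 .$$
Indeed, if $N_E$ is the identity, then $d\vartheta\wedge dE=0$, so $\vartheta=0$. Hence the operation $\sharp$ respects composition. The germ $C^\sharp$ exists, with $\vartheta=\frac12\omega_v(\partial_EC_E\,v,C_Ev)$.

The flow-box map
$$\Theta_K(t,E,v)=\varphi^t_{\Ec_K}\big(0,\,E-K(0,E,v),\,v\big)$$
is symplectic, pulls $\Ec_K$ back to $E$, and is the identity on $\Fc$ and at the bottom. The germ $\Theta_K^{-1}S\,\Theta_K$ is symplectic, preserves $E$, commutes with the translations in $t$, and acts on $v$ by $M_E^{-1}$. So it equals $S\circ(M^{-1})^\sharp$. The same holds for $\tilde K$, and $S$ commutes with $C^\sharp$. Therefore $\Psi=\Theta_K\circ C^\sharp\circ\Theta_{\tilde K}^{-1}$ commutes with $S$. It has all the other required properties.
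\end{proof}

\subsection{Large jets generated by small Hamiltonians}
The next lemma combines two known ideas. One is the decomposition of jets into shears (see \cite{For} for the symplectic case). The other is the use of a hyperbolic passage to amplify a small perturbation, as in \cite{GTS}.

\begin{lemma}\label{lemjet}
Let $y_*>0$ and $k\ge3$. For every small $\eps$, let $(N_E)$ be a smooth family of symplectic germs, with $N_E(v)=v+O(|v|^2)$ and $N_E={\rm Id}$ for $E\le y_*$. Suppose that each partial derivative of $(E,v)\mapsto N_E(v)$ is bounded on $\Ic\times\{0\}$ by some power of $1/\eps$.

Then $N_E$ is the time-one map of a Hamiltonian $P(t,E,v)=O(|v|^2)$, which is trivial at the bottom, vanishes for $t$ near $0$ and $1$, and whose derivatives of order at most $k$ are $O(\log(1/\eps))$ on $\{v=0\}$.
\end{lemma}

\begin{proof}
Suppose that a symplectic germ equals ${\rm Id}+X+O(|v|^n)$, with $X$ homogeneous of degree $n-1\ge2$. Then $X$ is the Hamiltonian field of a homogeneous polynomial of degree $n$. Such polynomials have a basis made of $n$-th powers of linear forms. Composing with the flows of suitable multiples of these powers removes $X$.

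We do this for $n=3,\dots,k$. It expresses $N_E$ as the product of a germ $\Xi_E={\rm Id}+O(|v|^k)$ and of finitely many shears $\varphi^1_{c(E)L^n}$. The number of shears, the non-zero linear forms $L$ and the degrees $n$ depend only on $k$ and $m$. Each $c(E)$ is a universal polynomial, without constant term, in the Taylor coefficients of $N_E-{\rm Id}$. So $c(E)=0$ for $E\le y_*$, and $\|c\|_{C^k}\le\eps^{-C}$ for some $C$. It suffices to generate each factor: we then concatenate the Hamiltonians, using fixed bump functions of time.

The maps $v\mapsto t^{-1}\Xi_E(tv)$, $t\in[0,1]$, form a smooth symplectic isotopy from the identity to $\Xi_E$. Its Hamiltonian is $O(|v|^{k+1})$ and vanishes for $E\le y_*$. All its derivatives of order at most $k$ vanish on $\{v=0\}$.

For a shear, take linear symplectic coordinates in which $L=u_1$, and put $W=u_1s_1$. Then $L\circ\varphi^\nu_W=e^\nu L$, so
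$$\varphi^1_{cL^n}=\varphi_W^{-\nu}\circ\varphi^1_{ce^{-n\nu}L^n}\circ\varphi_W^{\nu}.$$
Take $\nu(E)=C\chi(E)\log(1/\eps)$, where $\chi$ is a fixed smooth function, trivial at the bottom and equal to $1$ for $E\ge y_*$. Then $ce^{-n\nu}=c\,\eps^{nC}$ is bounded in $C^k$. So the three Hamiltonians $\nu W$, $ce^{-n\nu}L^n$ and $-\nu W$ satisfy the required bound.
\end{proof}

\subsection{A normal form}
Let $0<y_*<y_0<y_1$ and $0<\xi<\tau/2$, and put $X=[\frac\tau2-\xi,\frac\tau2]+\frac\tau2\Z$. Consider a Hamiltonian $G(x,y,Q(v))$, independent of $\eps$, such that:
\begin{enumerate}
\item[$\bullet$] $G$ has period $\tau/2$ in $x$;
\item[$\bullet$] $G=0$ when $Q=0$, when $y\le2y_*$, and when $x\in X$.
\end{enumerate}
Every point of $\Fc$ is fixed by its flow. We put
$$\bar\lambda=\frac1\tau\int_0^\tau\partial_QG(x,y_1,0)\,dx .$$
The following proposition sets these points in slow motion. The hyperbolicity disappears below the height $y_0$ and survives at the height $y_1$.

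\begin{prop}\label{propnf}
Let $k\ge3$. For every small $\eps>0$ there are a periodic function $H_\eps$, a periodic symplectic germ $\Psi_\eps$ and a function $g_\eps(y,Q)$ such that:
\begin{enumerate}
\item[\rm(a)] $H_\eps-\eps y$ and $\Psi_\eps$ are trivial at the bottom, and $\Psi_\eps$ is the identity on $\Fc$;
\item[\rm(b)] the derivatives of order at most $k$ of $H_\eps-G$ tend to $0$ with $\eps$, uniformly on $\Fc$;
\item[\rm(c)] $H_\eps\circ\Psi_\eps=\eps y+g_\eps(y,Q)$;
\item[\rm(d)] $g_\eps$ vanishes when $Q=0$ and on a neighborhood of $\{y\le y_0,\ Q=0\}$, and $\partial_Qg_\eps(y_1,0)\ge\bar\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
{\em The period map of $y+G/\eps$.} Write $G=Q\,\tilde G$. The equation
$$K_0=(Q/\eps)\,\tilde G(x,E-K_0,Q)$$
defines a germ $K_0$ such that $\Ec_{K_0}=y+G/\eps$. It is a fixed smooth function of $(x,E,Q/\eps,Q)$. So each of its derivatives is bounded on $\Fc$ by a power of $1/\eps$. Moreover $K_0$ has period $\tau/2$ in $x$, and vanishes for $x\in X$ and for $E\le y_*$.

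Functions of $Q$ Poisson commute. Hence the flow of $K_0$ over each of the intervals $[0,\frac\tau2-\xi]$ and $[\frac\tau2,\tau-\xi]$ is the time-one map of
$$\int_0^{\tau/2}K_0\,dx=A(E)\,Q+R(E,Q),\qquad A(E)=\frac1\eps\int_0^{\tau/2}\partial_QG(x,E,0)\,dx,$$
where $R=O(Q^2)$. This map is $N_E^{-1}\circ\Delta_{A(E)}$, where
$$N_E(u,s)=\big(e^{-\partial_QR}\,u,\ e^{\partial_QR}\,s\big).$$
Since $\partial_QR(E,0)=0$, the family $(N_E)$ satisfies the hypotheses of Lemma \ref{lemjet}.

\medskip\noindent
{\em The correction.} Let $B_1(E)$ and $B_2(E)$ be two smooth families in ${\rm SL}_2(\R)$, independent of $\eps$ and trivial at the bottom, to be chosen below. The isotopy $t\mapsto B_j(tE)$ has a quadratic Hamiltonian, trivial at the bottom.

We define a periodic function $K_1$, supported in the interior of $X$. On $[\frac\tau2-\xi,\frac\tau2]$ it generates first $N_E$, by Lemma \ref{lemjet}, and then $B_1(E)$. On $[\tau-\xi,\tau]$ it generates first $N_E$ and then $B_2(E)$. Its derivatives of order at most $k$ are $O(\log(1/\eps))$ on $\Fc$. We put
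$$K=K_0+K_1,\qquad H_\eps=\eps\,\Ec_K .$$

For $x\notin X$ we have $H_\eps-G=\eps y$. For $x\in X$ we have $H_\eps-G=\eps\,\Ec_{K_1}$. As $\partial_EK_1=0$ on $\Fc$, equation \eqref{eqred} shows that the derivatives of $\Ec_{K_1}$ on $\Fc$ are polynomials in those of $K_1$ of at most the same order. They are thus bounded, up to order $k$, by a power of $\log(1/\eps)$. This proves (b). The period map of $K$ is exactly linear:
$$M_E=B_2\,\Delta_A\,B_1\,\Delta_A .$$

\medskip\noindent
{\em The choice of $B_1$ and $B_2$.} Let $J(E)$ be a smooth family of rotations, trivial at the bottom, with angle $\pi/2$ for $E\ge y_*$. Since $A(E)=0$ for $E\le y_*$, we have $J^{-1}\Delta_AJ=\Delta_{-A}$ for every $E$.

Pick $y_0<y_2<y_3<y_1$. Let $\beta(E)$ be smooth, zero for $E\le y_2$ and positive for $E>y_2$. Let $\zeta(E)$ be smooth, zero for $E\le y_3$, with $\zeta(y_1)=1$. We take
$$B_1=J\begin{pmatrix}1&0\\ \zeta&1\end{pmatrix},\qquad B_2=\Delta_\beta\begin{pmatrix}1&\zeta\\0&1\end{pmatrix}J^{-1}.$$
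Then
$$M_E=\Delta_\beta\begin{pmatrix}1&\zeta\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \zeta e^{2A}&1\end{pmatrix},\qquad
\operatorname{tr}M_E=e^\beta+e^{-\beta}+\zeta^2e^{\beta+2A}.$$
So $M_E=\Delta_{\beta(E)}$ for $E\le y_3$, and $\operatorname{tr}M_E>2$ for $E>y_2$. Following the eigenlines for $E>y_2$, we obtain
$$M_E=C_E\,\Delta_{\Lambda(E)}\,C_E^{-1},$$
where $C_E\in{\rm SL}_2(\R)$ and $\Lambda(E)\ge0$ are smooth, with $C_E={\rm Id}$ and $\Lambda=\beta$ for $E\le y_3$. At $E=y_1$ we have $e^\Lambda\ge\operatorname{tr}M_E-1\ge e^{2A}$. Hence $\Lambda(y_1)\ge\tau\bar\lambda/\eps$.

\medskip\noindent
{\em Conclusion.} The function $\tilde K=\Lambda(E)Q/\tau$ has period map $\Delta_{\Lambda(E)}$. Lemma \ref{lemconj} gives $\Psi_\eps$ such that $H_\eps\circ\Psi_\eps=\eps\,\Ec_{\tilde K}$. Now $\Ec_{\tilde K}$ is a function of $(y,Q)$. So $g_\eps=\eps(\Ec_{\tilde K}-y)$ satisfies (c). It vanishes when $Q=0$ and near $\{y<y_2,\ Q=0\}$, and $\partial_Qg_\eps(y_1,0)=\eps\Lambda(y_1)/\tau\ge\bar\lambda$. This proves (d), and (a) holds by construction.
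\end{proof}

\section{On the refinement of combs}\label{scomb}

\subsection{Combs}
Let $p_1<\dots<p_d$ be the first $d$ primes. We call $\alpha\in\mathbb Q^d$ {\em admissible} if the reduced denominator $q_j$ of each $\alpha_j$ is a positive power of $p_j$. The subgroup of $\T^d$ generated by $\alpha$ is then
$$\Gamma=\prod_{j=1}^d\big(\tfrac1{q_j}\Z/\Z\big),$$
of order $q=q_1\cdots q_d$. If $q_i'>q_i$ is a power of $p_i$, then $\alpha+e_i/q_i'$ is admissible, with $i$-th denominator $q_i'$.

Fix a direction $i$ and a number $\ell>0$. The {\em teeth} are the segments $\{\gamma\}\times[0,\ell]e_i$, for $\gamma\in\Gamma$. Let $Z\subset\A$ be the union of $O$ and of the teeth. Near the tooth above $\gamma$ we put $v=\big((\theta_j-\gamma_j)_{j\ne i},(r_j)_{j\ne i}\big)$.

Let $g(\rho,Q)$ be a smooth germ along $[0,\ell]\times\{0\}$, which vanishes when $Q=0$ and when $\rho$ is near $0$. It defines a $\Gamma$-invariant germ $H$ along $Z$, equal to $0$ near $O$ and to $g(r_i,Q(v))$ near each tooth. The flow of $H$ fixes every point of $Z$.

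\begin{defin}
A {\em comb} in direction $i$ for a symplectic diffeomorphism $f$ of $\A$ consists of such data $(\alpha,\ell,g)$, and of a symplectic embedding $h$ of a neighborhood of $Z$ into $\A$, such that
\begin{equation}\label{eqcomb}
f\circ h=h\circ T_\alpha\circ\varphi^1_H\qquad\text{near }Z.
\end{equation}
We attach to a comb:
\begin{enumerate}
\item[$\bullet$] its {\em torus} $\iota=h_{|O}$, a Lagrangian embedding with $f(\iota(\theta))=\iota(\theta+\alpha)$;
\item[$\bullet$] its {\em rate} $\lambda=\partial_Qg(\ell,0)$;
\item[$\bullet$] its {\em tip} $P=h(\Gamma\times\{\ell e_i\})$;
\item[$\bullet$] its {\em size} $\sigma$, the largest diameter of the image of a tooth under $h$;
\item[$\bullet$] its {\em oscillations} $o_j=\max\{\dist(\iota(\theta),\iota(\theta+te_j)):\theta\in\T^d,\ |t|\le1/q_j\}$.
\end{enumerate}
\end{defin}

The tip is an orbit of period $q$. Its multipliers are $1$ (twice), $e^{q\lambda}$ and $e^{-q\lambda}$ ($d-1$ times each).

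\begin{KeyLemma}
Let $f$ have a comb in direction $i$. Let $j\in\{1,\dots,d\}$, $k\ge1$, $\eta>0$, and let $F$ be a finite set disjoint from $h(Z)$. There is a Hamiltonian diffeomorphism $\psi$, which is $\eta$-close to the identity in the $C^k$ topology and is supported in the $\eta$-neighborhood of $h(Z)$ and away from $F\cup P$, such that $f'=f\circ\psi$ has a comb in direction $j$ with the following properties:
\begin{enumerate}
\item[\rm(1)] $\alpha'=\alpha+e_i/q_i'$, where $q_i'>\max(q_i,1/\eta)$;
\item[\rm(2)] $\lambda'>\lambda-\eta$ and $\sigma'<\eta$;
\item[\rm(3)] $h'(Z')$ lies in the $\eta$-neighborhood of $h(Z)$ and does not meet $F\cup P$;
\item[\rm(4)] if $w=2\sigma+3\eta$, then
$$\max_\theta\dist(\iota'(\theta),\iota(\theta))\le o_i+w,\qquad o_i'\le w,\qquad o_l'\le o_l+w\ \text{ for }l\ne i.$$
\end{enumerate}
\end{KeyLemma}

\subsection{Proof of the Key Lemma}
To simplify the notation we take $i=1$. We write $\theta=(\theta_1,\bar\theta)$, $\Gamma=(\tau\Z/\Z)\times\bar\Gamma$ with $\tau=1/q_1$, and $a(\rho)=\partial_Qg(\rho,0)$.

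Choose a $\Gamma$-invariant open neighborhood $W$ of $Z$ on which \eqref{eqcomb} holds. We take it to be the union of a band $\{\|r\|<2\rho_1\}$, on which $H=0$, and of neighborhoods of the teeth, on which $H=g(r_1,Q)$. Here $\rho_1<\ell$, and $g(\rho,\cdot)=0$ for $\rho\le2\rho_1$. We take $W$ so small that $h(W)$ misses $F$, lies in the $\eta$-neighborhood of $h(Z)$, and
\begin{equation}\label{eqclose}
\dist\big(h(\theta,r),\iota(\theta)\big)<\sigma+\eta\qquad\text{for }(\theta,r)\in W.
\end{equation}

\medskip\noindent
{\bf Step 1: the teeth are spread into annuli.}
Choose $\ell_1<\ell$ with $a(\ell_1)>\lambda-\eta$. Let $X=[\frac\tau2-\xi,\frac\tau2]+\frac\tau2\Z$. Let $b\ge1$ be a smooth function of period $\tau/2$, with $b\ge\ell/\rho_1$ on $X$ and $b=1$ outside the $\xi$-neighborhood of $X$. As $a$ is bounded, we can take $\xi$ so small that
$$\bar\lambda:=\frac1\tau\int_0^\tau a\big(\ell_1/b(x)\big)\,dx>\lambda-\eta .$$

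For small $\delta_1>0$, choose a smooth $\tau$-periodic function $c\ge0$, supported in $X_0=[\frac\tau2-\xi,\frac\tau2]+\tau\Z$, such that $\int_0^\tau(\delta_1b+c)=\tau$. Put
$$\kappa(x,\bar\theta)=\Big(\int_0^x(\delta_1b+c),\ \bar\theta\Big).$$
This diffeomorphism of $\T^d$ commutes with $\Gamma$. It changes only the first coordinate, and by at most $\tau$.

We write $(x,y)$ for the first pair of coordinates in the source of $\hat\kappa$, so that $r_1=y/(\delta_1b+c)$. Put $y_1=\delta_1\ell_1$ and
$$Y=O\cup\big\{(x,\bar\gamma,\,ye_1):x\in\T,\ \bar\gamma\in\bar\Gamma,\ 0\le y\le y_1\big\}.$$
Thus $Y$ is the union of $O$ and of finitely many disjoint annuli.

If $\delta_1$ is small, then $\hat\kappa(Y)\subset W$. Indeed, on the image of an annulus we have $0\le r_1\le\ell_1$. If $x\in X$, then $r_1<\rho_1$. If $x\notin X_0$, then $\theta_1$ is within $\delta_1\int_0^\tau b$ of $\tau\Z$. We fix such a $\delta_1$ and put $h_1=h\circ\hat\kappa$. Note that $h_1(Y)$ misses $P$, because $\ell_1<\ell$.

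Near $Y$ we have
$$f\circ h_1=h_1\circ T_\alpha\circ\varphi^1_G,\qquad G=H\circ\hat\kappa .$$
The function $G$ is zero near $O$. Near each annulus it equals $g\big(y/(\delta_1b(x)),Q\big)$: for $x\notin X_0$ we have $c=0$, and for $x\in X$ both functions vanish. So $G$ satisfies the hypotheses of Proposition \ref{propnf}, with the above value of $\bar\lambda$, for a small $y_*$ and an interval $\Ic$ slightly larger than $[0,y_1]$.

Finally we choose $y_0\in(y_*,y_1)$ so close to $y_1$ that
\begin{equation}\label{eqteeth}
\operatorname{diam}h_1\big(\{(x,\bar\gamma)\}\times[y_0,y_1]e_1\big)<\eta\qquad\text{for all }x\in\T,\ \bar\gamma\in\bar\Gamma .
\end{equation}
All the choices made so far are independent of the number $\eps$ introduced next.

\medskip\noindent
{\bf Step 2: the perturbation.}
Let $\eps=1/q_1'$, where $q_1'$ is a large power of $p_1$. Apply Proposition \ref{propnf}, with $2k+2$ in place of $k$, and use the same germs near every annulus. Near $O$, extend $H_\eps$ by $\eps y$ and $\Psi_\eps$ by the identity. We obtain germs along $Y$; the function $H_\eps$ is $\Gamma$-invariant, and $\Psi_\eps$ commutes with $\Gamma$. As $\Psi_\eps$ is the identity on $Y$, it embeds a neighborhood of $Y$.

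The flow of $G$ fixes $Y$ pointwise. So there is a neighborhood $W'$ of $Y$, independent of $\eps$, whose images under $\varphi_G^t$, $|t|\le1$, stay in a compact subset of $\hat\kappa^{-1}(W)\setminus h_1^{-1}(P)$. We claim that the germ $H_\eps-G$ extends to a function $D$, supported in $W'$, whose $C^{k+1}$ norm tends to $0$ with $\eps$.

The term $\eps y$ is extended by a fixed cut-off. The difference $D_1=H_\eps-G-\eps y$ vanishes near $O$ and is trivial at the bottom of each annulus. Let $D_2$ be its Taylor polynomial of degree $k+1$ in $v$. By (b), the coefficients of $D_2$ tend to $0$ in $C^{k+1}$. Take fixed cut-offs $\chi_1(y)$ and $\chi_2(v)$, equal to $1$ near $[0,y_1]$ and near $0$, whose product is supported in $W'$. We extend $D_1$ by
$$\chi_1(y)\Big(\chi_2(v)\,D_2+\chi_2(v/\varrho)\,(D_1-D_2)\Big).$$
For fixed $\eps$ we have $D_1-D_2=O(|v|^{k+2})$, so the second term is $O(\varrho)$ in $C^{k+1}$. Choosing $\varrho$ small enough in terms of $\eps$ proves the claim.

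Let $\psi_1$ be the time-one map of the compactly supported Hamiltonian $D\circ\varphi_G^t$. Let $\psi=h_1\psi_1h_1^{-1}$, extended by the identity. It has the required support, and tends to the identity in $C^k$ as $\eps\to0$. By (a) and (c), the flow of $H_\eps$ preserves $Y$. Hence $\varphi^1_G\circ\psi_1=\varphi^1_{H_\eps}$ near $Y$.

Put $f'=f\circ\psi$, $h_2=h_1\circ\Psi_\eps$ and $\alpha'=\alpha+\eps e_1$. Let $H_2$ be the germ along $Y$ equal to $0$ near $O$ and to $g_\eps(y,Q)$ near the annuli. It does not depend on $x$, so it Poisson commutes with $y$. Therefore (c) gives
\begin{equation}\label{eqnew}
f'\circ h_2=h_2\circ T_{\alpha'}\circ\varphi^1_{H_2}\qquad\text{near }Y.
\end{equation}
We now fix $\eps$ so small that (1) holds, that $\psi$ is $\eta$-close to the identity, and that $\iota\circ\kappa$ varies by less than $\eta$ on every segment of length $\eps$.

\medskip\noindent
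{\bf Step 3: the torus is pushed up to the height $y_0$.}
Since $h_2=h_1$ on $Y$, there is an open neighborhood $W''$ of $Y$ such that \eqref{eqnew} holds on $W''$, the set $h_2(W'')$ lies in $h(W)\setminus P$, and, by \eqref{eqclose},
\begin{equation}\label{eqclose2}
\dist\big(h_2(\theta,r),\iota(\kappa(\theta))\big)<\sigma+\eta\qquad\text{for }(\theta,r)\in W''.
\end{equation}
By (d), $H_2$ vanishes on an open neighborhood $W_0\subset W''$ of $Y\cap\{y\le y_0\}$.

Let $\Gamma'=(\eps\Z/\Z)\times\bar\Gamma$ be the group generated by $\alpha'$. Consider a function $\Sigma(x,\bar\theta)=\phi(x)\chi(\bar\theta)$. Here $\chi$ is $\bar\Gamma$-invariant, takes values in $[0,1]$, equals $1$ near $\bar\Gamma$, and is supported in small balls around the points of $\bar\Gamma$. The function $\phi$ is $\eps$-periodic and satisfies
$$\phi'=y_0\ \text{ near }0,\qquad-\nu\le\phi'\le y_0,\qquad|\phi|\le\nu .$$
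We choose first the balls and then $\nu$ so small that the graph of $d\Sigma=(\phi'\chi,\phi\,d\chi)$ lies in $W_0$.

The symplectic map $U(\theta,r)=(\theta,r+d\Sigma(\theta))$ commutes with $\Gamma'$ and sends $O$ into $W_0$. Near the fibers above $\Gamma'$ it is the translation by $y_0e_1$ in $r$. Put
$$\ell'=y_1-y_0,\qquad g'(\rho,Q)=g_\eps(y_0+\rho,Q).$$
Then $U$ sends the teeth $\{\gamma\}\times[0,\ell']e_1$, $\gamma\in\Gamma'$, into $Y$. The function $H_2\circ U$ is zero near $O$ and equals $g'(r_1,Q)$ near these teeth. By \eqref{eqnew}, the data $(\alpha',\ell',g')$ and the embedding $h_2\circ U$ form a comb for $f'$ in direction $1$.

Its rate is at least $\bar\lambda>\lambda-\eta$, by (d). Its size is less than $\eta$, by \eqref{eqteeth}. Its image lies in $h_2(W'')$. This gives (2) and (3). By \eqref{eqclose2}, its torus satisfies
\begin{equation}\label{eqclose3}
\max_\theta\dist\big(\iota'(\theta),\iota(\kappa(\theta))\big)<\sigma+\eta .
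\end{equation}

\medskip\noindent
{\bf Step 4: the direction is changed.}
Suppose that $j\ne1$. Let $\kappa_1$ be a diffeomorphism of $\T^d$ which commutes with $\Gamma'$ and is supported in small balls around the points of $\Gamma'$. Near each of these points, we take it to be the quarter turn in the plane $(e_1,e_j)$ that sends $e_j$ to $e_1$.

The lift $\hat\kappa_1$ preserves $O$ and sends the teeth in direction $j$ onto the teeth in direction $1$. Near the teeth, it pulls $r_1$ back to $r_j$, and the function $Q$ of direction $1$ back to that of direction $j$. So $h'=h_2\circ U\circ\hat\kappa_1$ defines a comb in direction $j$, with the same image, rate and size. If the balls are small, \eqref{eqclose3} still holds.

It remains to check (4). The first inequality follows from \eqref{eqclose3}, because $\kappa$ moves points by at most $1/q_1$ in the direction $e_1$. The second follows from \eqref{eqclose3} and from the last condition imposed on $\eps$. The third follows from \eqref{eqclose3}, because $q_l'=q_l$ and $\kappa$ commutes with the translations along $e_l$ when $l\ne1$.\qed

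\section{On the limit torus}\label{slimit}

We may assume that $\delta<1/2$. We put $\varsigma=1/(4d)$.

\subsection{The first comb}
Let $\alpha^{(0)}=(1/q_1,\dots,1/q_d)$ be admissible, with $q_1\ge4$ and $\sum1/q_j<\delta/2$.

We first arrange the twist condition. Let $C(x)$ be a block diagonal $d\times d$ matrix made of blocks
$$\begin{pmatrix}\cos2\pi x&\sin2\pi x\\ \sin2\pi x&-\cos2\pi x\end{pmatrix}$$
and, if $d$ is odd, of one $3\times3$ block ${\rm Id}-3\,n\,{}^tn$, where $n$ is the unit vector $3^{-1/2}(\sqrt2\cos2\pi x,\sqrt2\sin2\pi x,1)$. The matrix $C(x)$ is symmetric and invertible. It is a trigonometric polynomial of degree at most $2$ with zero mean. As $q_1\ge4$, there is a symmetric trigonometric polynomial $B$ such that $B(x+1/q_1)-B(x)=C(x)$.

Let $h_0$ be the time-one map of a compactly supported Hamiltonian equal to $\frac12\,r\cdot B(\theta_1)r$ near $O$. It fixes $O$ pointwise, and $Dh_0=\left(\begin{smallmatrix}{\rm Id}&B\\0&{\rm Id}\end{smallmatrix}\right)$ on $O$. So the torsion of $h_0T_{\alpha^{(0)}}h_0^{-1}$ along $O$ is $C(\theta_1)$. This map therefore satisfies the twist condition on a band $\{\|r\|\le b_0\}$.

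Take teeth in direction $1$, of length $\ell$, and let $Z_0$ be their union with $O$. We choose $\ell$ so small that $h_0(Z_0)$ lies in the interior of the band, and that the images of the teeth have diameter at most $\sigma_0<\delta/(8(d+1))$.

Let $a$ be smooth and zero near $0$, with $0\le a\le1=a(\ell)$. Let $H_*$ be a compactly supported $\Gamma$-invariant function, equal to $0$ near $O$ and to $a(r_1)Q$ near the teeth. We put
$$f_0=h_0\circ T_{\alpha^{(0)}}\circ\varphi^{\lambda_0}_{H_*}\circ h_0^{-1},$$
where $\lambda_0>0$ is so small that $f_0$ still satisfies the twist condition on the band. This map has a comb in direction $1$, with rate $\lambda_0$, torus $\iota_0(\theta)=(\theta,0)$ and oscillations $1/q_j$.

We measure tangent vectors with the image of the flat metric under $h_0$. Then $\|Df_0\|\le e^{\lambda_0}$ on $h_0(Z_0)$. So there is a compact neighborhood $V$ of $h_0(Z_0)$, inside the open band, with the following property. Every map $f$ that equals $f_0$ outside $V$ and is $C^1$-close enough to $f_0$ is a diffeomorphism, satisfies the twist condition on the band, and obeys
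\begin{equation}\label{equpper}
\|Df\|\le e^{(1+\varsigma)\lambda_0}\qquad\text{on }V.
\end{equation}

\subsection{Proof of Theorem \ref{thmain}}\label{ssproof}
Let $i_n\in\{1,\dots,d\}$ be congruent to $n+1$ modulo $d$. We build maps $f_n$ by induction, each with a comb in direction $i_n$. Its data are written $\alpha^{(n)}$, $q^{(n)}$, $q_j^{(n)}$, $h_n$, $Z_n$, $\iota_n$, $\lambda_n$, $P_n$, $\sigma_n$ and $o_j^{(n)}$.

We obtain $f_{n+1}$ from the Key Lemma, with $j=i_{n+1}$, $k=n+1$, $\eta=\eta_n$ and $F=P_0\cup\dots\cup P_{n-1}$. By (3), this set $F$ is disjoint from $h_n(Z_n)$. The number $\eta_n\le\eta_{n-1}/2$ is chosen after $f_n$, and so small that:
\begin{enumerate}
\item[$\bullet$] $\sum\eta_n<\min\big(\varsigma\lambda_0,\ \delta/(20(d+1))\big)$ and $\eta_n<(q^{(n)})^{-n-3}$;
\item[$\bullet$] all the sets $h_n(Z_n)$ and all the supports of the perturbations lie in $V$;
\item[$\bullet$] $(f_n)$ converges in the $C^\infty$ topology to a map $f$ which is $C^1$-close to $f_0$ in the above sense.
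\end{enumerate}
Then $f$ is an exact symplectic diffeomorphism, satisfies the twist condition on the band, and obeys \eqref{equpper}. Moreover $\lambda_n\ge(1-\varsigma)\lambda_0$ for every $n$, $\sigma_n\to0$, and $q_j^{(n)}\to\infty$ for each $j$. The perturbations avoid the earlier tips. So $P_n$ is a periodic orbit of $f$, with the same multipliers as for $f_n$.

\medskip\noindent
{\bf The rotation vector.} By (1), the vectors $\alpha^{(n)}$ converge to a vector $\alpha$, with $\sum_j|\alpha_j-\alpha_j^{(n)}|\le2\eta_n$. Let $k\in\Z^d\setminus\{0\}$, and take $n$ such that $|k_j|<q_j^{(n)}$ for all $j$. The $q_j^{(n)}$ are pairwise coprime, so $k\cdot\alpha^{(n)}$ is not an integer. Its distance to $\Z$ is then at least $1/q^{(n)}$, whereas
$$|k\cdot(\alpha-\alpha^{(n)})|\le2q^{(n)}\eta_n<1/q^{(n)} .$$
Hence $\alpha$ is non-resonant.

\medskip\noindent
{\bf Convergence of the tori.} Put $w_n=2\sigma_n+3\eta_n$. Then $\sum w_n\le2\sigma_0+5\sum\eta_n$. For $n\ge d$, the direction $i_n$ was last refined at step $n-d$. So (4) gives
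$$o^{(n)}_{i_n}\le w_{n-d}+\dots+w_{n-1}.$$
For $n<d$ it gives $o^{(n)}_{i_n}\le1/q_{i_n}^{(0)}+w_0+\dots+w_{n-1}$. Using the first inequality of (4), we obtain
$$\sum_n\max_\theta\dist(\iota_{n+1}(\theta),\iota_n(\theta))\le\sum_j\frac1{q^{(0)}_j}+(d+1)\sum_nw_n<\delta .$$
Thus the Lagrangian embeddings $\iota_n$ converge uniformly to a continuous map $\iota:\T^d\to V$, which is $\delta$-close to $\iota_0$. Passing to the limit in $f_n(\iota_n(\theta))=\iota_n(\theta+\alpha^{(n)})$, we get $f(\iota(\theta))=\iota(\theta+\alpha)$.

\medskip\noindent
{\bf Injectivity.} Suppose that $\iota(\theta_0+\beta)=\iota(\theta_0)$, where $\beta\in\R^d$. Applying the iterates of $f$ and using minimality, we find that $\iota(\theta+\beta)=\iota(\theta)$ for every $\theta$. As $\delta<1/2$, the first component of $\iota$ can be written $\theta+\phi(\theta)$, with $\phi:\T^d\to\R^d$ continuous. The continuous function $\beta+\phi(\theta+\beta)-\phi(\theta)$ takes its values in $\Z^d$, so it is constant. Its mean is $\beta$. Hence $\beta\in\Z^d$, and $\iota$ is injective. This proves items 1, 2 and 3.

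\medskip\noindent
{\bf The exponents.} Let $\mu$ be the image of the Haar measure under $\iota$. It is the only invariant probability on the torus. Let $\chi_1\ge\dots\ge\chi_{2d}$ be its exponents.

Let $x_n\in P_n$ be the end of the tooth above $0$. For every $k\in\Z$,
\begin{equation}\label{eqshadow}
\dist\big(f^k(x_n),\iota(k\alpha^{(n)})\big)\le\sigma_n+\max_\theta\dist(\iota_n(\theta),\iota(\theta)),
\end{equation}
and the right-hand side tends to $0$. The groups generated by the $\alpha^{(n)}$ equidistribute in $\T^d$. So the invariant probabilities $\mu_n$ on $P_n$ converge weakly to $\mu$.

The sum of the $d-1$ largest exponents of an ergodic probability $\nu$ is
$$\inf_{N\ge1}\frac1N\int\log\big\|\wedge^{d-1}Df^N\big\|\,d\nu .$$
This is an infimum of continuous functions of $\nu$, so it is upper semi-continuous. For $\nu=\mu_n$ it equals $(d-1)\lambda_n$. Therefore
$$\chi_1+\dots+\chi_{d-1}\ge(d-1)(1-\varsigma)\lambda_0 .$$
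By \eqref{equpper}, every exponent of $\mu$ is at most $(1+\varsigma)\lambda_0$. Hence
$$\chi_{d-1}\ge\big((d-1)(1-\varsigma)-(d-2)(1+\varsigma)\big)\lambda_0=\big(1-(2d-3)\varsigma\big)\lambda_0>\lambda_0/2 .$$
So $\mu$ has at least $d-1$ positive exponents. Since $f$ is symplectic, it has as many negative ones. The two remaining exponents are opposite, and they vanish by Theorem \ref{thzero}. This proves item 4.\qed

\section{Back to Greene's criterion}\label{sgreene}

\subsection{Proof of Theorem \ref{thgreene}}
We use the tips $P_n$ of subsection \ref{ssproof}. The groups generated by the $\alpha^{(n)}$ become dense in $\T^d$. So, by \eqref{eqshadow}, the orbits $P_n$ converge to $\iota(\T^d)$ for the Hausdorff distance.

Choose lifts of $f$ and $\iota$ such that $\tilde f(\tilde\iota(\theta))=\tilde\iota(\theta+\alpha)$. Let $\tilde x_{n,k}$ be the lift of $f^k(x_n)$ that is close to $\tilde\iota(k\alpha^{(n)})$. For large $n$, the points $\tilde f(\tilde x_{n,k})$ and $\tilde x_{n,k+1}$ are close and have the same projection, so they are equal. Thus $P_n$ has rotation vector $\alpha^{(n)}$, which tends to $\alpha$.

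The orbit $P_n$ has period $q^{(n)}$, and $d-1$ pairs of multipliers $e^{\pm q^{(n)}\lambda_n}$. The corresponding partial residues equal $R_n=-\sinh^2(q^{(n)}\lambda_n/2)$. Therefore
$$\liminf_{n\to\infty}|R_n|^{1/q^{(n)}}\ge e^{(1-\varsigma)\lambda_0}>1 .$$
\qed

\subsection{Proof of Corollary \ref{corrate}}
By Pesin's stable manifold theorem (see \cite[section 2.2]{LY}), for $\mu$-almost every $x$, the points whose forward orbits approach that of $x$ exponentially fast form an immersed manifold. Its dimension is the number of negative exponents, here $d-1\ge1$.

The restriction of $f$ to the torus is conjugate to an isometry. So the orbits of two distinct points of the torus stay at a distance bounded away from $0$. Hence the stable manifold of $x$ meets the torus only at $x$, and all its other points have the required property.\qed

\end{document}
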